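\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\dRH}{\partial R/\partial H}
\newcommand{\dRT}{\partial R/\partial T}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde\varepsilon}
\begin{document}

\begin{center}
\Large\bf Order of the magnetically and thermally modulated\\
microwave absorption peaks\\
in a fluctuating superconductor near $T_c$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The derivatives $\dRH$ and $\dRT$ of the microwave absorption $R$ are analysed in the self-consistent fluctuation theory with all Landau levels retained. In the low-frequency limit their ratio is proved to increase strictly on cooling, for every field along the $\bf c$-axis, every fluctuation strength and every interlayer coupling. Hence every part of the transition broadens with the field, and the $\dRH$ peak lies below the $\dRT$ peak in temperature. At finite frequency both signals are found in closed form for weak fields, at any angle, and for weak fluctuations. In these limits the order of the peaks is never reversed, but the field can narrow the top of the transition. For weak fluctuations the frequency at which this begins is found exactly. Bounds on the ratio that do not use the self-consistent approximation are obtained for one layer in the lowest Landau level.
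\end{abstract}

\section{Introduction}

A magnetic field spreads the transition of a high-$T_c$ superconductor over a wide temperature interval \cite{tinkham}. Where pinning is unimportant, the standard description of this effect is the Ginzburg--Landau theory of interacting fluctuations \cite{ikeda,ullah}, usually in the self-consistent (Hartree) approximation. Tinh, Thu and Hoa \cite{tinh} give its complex conductivity for a layered crystal with all Landau levels included. In these works the broadening is exhibited for chosen parameters or in limiting cases.

Modulated microwave absorption probes the broadening differentially. The peak of $\dRH$ near $T_c$ was at first read as a copy of $\dRT$ \cite{kim,shaltiel}. Aliev et al.\ \cite{aliev} measured both derivatives in Y-Ba-Cu-O crystals and found that the $\dRH$ peak is displaced, is wider and has a low-temperature tail. Its height is constant below 20 Oe and drops about tenfold when such a field is turned into the $(\bf a,b)$ plane. From the displacement they inferred that the lines of constant absorption are not parallel, so that the transition broadens. This argument does not predict the sign of the displacement, identify its cause, or decide whether all parts of the transition broaden. We know of no later derivation of these properties.

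The present paper derives them from the fluctuation theory. The conductivity formulas are known. The new results are a monotonicity theorem for the ratio of the two signals, valid for all values of the parameters at low frequency, and an analysis of what survives at finite frequency. We also find that a displacement of the peaks does not by itself imply broadening at every absorption level.

\section{Theoretical model}

We use the geometry of ref.\ \cite{aliev}. The crystal is a plate thicker than the skin depth, with its normal along $\bf c$. The static field lies in the $(x,{\bf c})$ plane at an angle $\theta$ to $\bf c$, and the microwave current flows along $x$. Up to a factor independent of $H$ and $T$, the absorption is the surface resistance
\begin{equation}\label{R}
R={\rm Re}\,\big(e^{-i\pi/4}\sigma^{-1/2}\big),\qquad \sigma=1/\rho_{xx}=S_n+S .
\end{equation}
Conductivities are in units of $e^2/16\hbar s$, where $s$ is the layer period. The normal part $S_n>0$ is constant across the transition, and $S$ is the Aslamazov--Larkin part. Pinning, the Hall effect and other fluctuation corrections are omitted.

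We put
\[
\eps=\frac{T-T_c}{T_c},\qquad b=\frac{\gamma H}{H_{c2}(0)},\qquad
p=-i\Omega,\qquad \Omega=\frac{\omega\tau_0}{2},
\]
where $\tau_0=\pi\hbar/8k_BT_c$ and $\gamma=1$ for $\theta=0$. The layers enter through the dispersion $\Delta(q)$ along $\bf c$ and the function $w(t)=\langle e^{-t\Delta(q)}\rangle_q$. In the Lawrence--Doniach model $w=e^{-Jt/2}I_0(Jt/2)$ with $J=(2\xi_c/s)^2$. In the three-dimensional (3D) limit $w=(\pi Jt)^{-1/2}$. Any positive $w\le Ct^{-1/2}$ for which $t^{1/2}w$ has a nonzero limit at infinity is allowed. The letter $C$ denotes constants.

The modes have energies $\eps_n=\te+(2n+1)b+\Delta(q)$. The renormalized parameter $\te>-b$ obeys \cite{ullah,tinh}
\begin{equation}\label{sc}
\eps=\te-gN,\qquad
N=\int_0^\infty w(t)\Big(e^{-\te t}\frac{x}{\sinh x}-1\Big)\frac{dt}{t},\qquad x=bt .
\end{equation}
The constant $g=4\pi\mu_0\lambda_{ab}^2(0)k_BT_c/\Phi_0^2s>0$ measures the strength of fluctuations. For $b>0$, eq.\ (\ref{sc}) maps $\te\in(-b,\infty)$ increasingly onto the whole $\eps$ axis.

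The Kubo formula gives the conductivities across and along the field \cite{lv}, the second one in the 3D limit:
\[
S_\perp=\sum_{n\ge0}\Big\langle\frac{8b^2(n+1)}{\eps_n\eps_{n+1}(\eps_n+b+p)}\Big\rangle_q,\qquad
S_\parallel=\sum_{n\ge0}\Big\langle\frac{8b\,\Delta}{\eps_n^2(\eps_n+p)}\Big\rangle_q .
\]
Writing the denominators as Laplace integrals and summing over $n$, we obtain $S=\int_0^\infty w\,e^{-\te t}K\,dt$ with
\begin{equation}\label{K}
K_\perp=\frac{2}{\sinh^2x}\int_0^x e^{-pu/b}\sinh(x-u)\,du,\qquad
K_\parallel=\frac{2x}{\sinh x}\int_0^1(1-u)e^{-ptu}du .
\end{equation}
The first kernel is that of eqs.\ (4.5) and (4.6) of ref.\ \cite{tinh}.

A tilted field is treated in the 3D limit by the usual rescaling \cite{bgl}. With $\Gamma=\xi_{ab}/\xi_c$,
\[
\gamma^2=\cos^2\theta+\Gamma^{-2}\sin^2\theta,\qquad
\alpha=\gamma^{-2}\cos^2\theta,\qquad
S=\alpha S_\perp+(1-\alpha)S_\parallel .
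\]
The off-diagonal conductivity is proportional to $S_\perp-S_\parallel$ and enters $\rho_{xx}$ quadratically. It vanishes at $\theta=0$ and $90^\circ$, and it does not contribute to $\dRH$ as $H\to0$. These are the only cases considered.

\section{Theoretical results and discussion}

The results concern the ratio of the two signals,
\[
V=\frac{\partial R/\partial b}{\partial R/\partial\eps}.
\]
A ``peak'' means a global maximum as a function of temperature.

\medskip\noindent{\bf Theorem 1 (low frequency).} {\it Let $\omega\to0$. Let $\theta=0$ with any $w$, or $\theta=90^\circ$ in the 3D limit. For all $b,g,S_n>0$ and at all temperatures,
\[
V>0,\qquad dV/d\eps<0 .
\]
The width of the transition between any two absorption levels therefore increases strictly with $H$. Every peak of $\dRH$ lies at a strictly lower temperature than every peak of $\dRT$.}

\medskip
To state the weak-field result, put $c=\frac83(2J\Omega)^{-1/2}$ and $X=S_n+c$. Below $T_c$ define the angles
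\[
X\tan\varphi=c+\frac{2|\eps|}{g\Omega},\qquad \Theta=\frac{3\varphi}{2}-\frac\pi4 .
\]
On cooling from $T_c$, the angle $\varphi$ grows from $\varphi_c=\arctan(c/X)<\pi/4$ towards $\pi/2$.

\medskip\noindent{\bf Theorem 2 (weak field).} {\it In the 3D limit, fix $\omega>0$ and $\theta$, and let $H\to0$. Above $T_c$, $\dRH\to0$. Below $T_c$ both signals have finite limits, given by
\begin{equation}\label{low}
\frac{\partial R}{\partial\eps}=\frac{\cos^{3/2}\!\varphi\,\cos\Theta}{g\Omega X^{3/2}},\qquad
V=1+\frac{3gc}{4}+\frac g4\big[(3-2\alpha)c+2\alpha X\tan\varphi\big]\tan\Theta .
\end{equation}
\begin{itemize}
\item[a)] The $\dRH$ peak never lies above the $\dRT$ peak. It lies strictly below if $\varphi_c<\pi/10$, or if $\varphi_c\le\pi/6$ and $gc\ge2$.
\item[b)] If $S_n\le(\sqrt{15}-1)c$, then $V$ increases strictly on cooling everywhere below $T_c$. If $\alpha>0$ and $S_n/c$ is large enough, the field narrows the part of the transition just below $T_c$.
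\item[c)] If $gc\ge2$, turning the field from $\theta=0$ to $90^\circ$ reduces the height of the $\dRH$ peak by a factor of at least $\Gamma$ and does not lower its temperature. The signal $\dRT$ does not change.
\end{itemize}}

\noindent{\bf Theorem 3 (any frequency).} {\it Let $\theta=0$, $b>0$, $\omega>0$ and $a=\arctan(\Omega/b)$.
\begin{itemize}
\item[a)] As $\eps\to-\infty$, $V\sim(1+\sin a)|\eps|/b$. The tail of $\dRH$ decays as $|\eps|^{-1/2}$ and that of $\dRT$ as $|\eps|^{-3/2}$.
\item[b)] In the limit of weak fluctuations, $g\to0$ at fixed $gS_n$, the $\dRH$ peak never lies above the $\dRT$ peak. Every part of the transition broadens if and only if
\[
\Omega\le(1+\sqrt2)\,b .
\]
At higher frequencies the top of the transition narrows, although the $\dRH$ peak lies strictly below the $\dRT$ peak.
\end{itemize}}

The last result does not use eq.\ (\ref{sc}). It concerns one layer restricted to the lowest Landau level, with the quartic interaction treated exactly. We take as given the flux-flow relation $S=4y$, where $y$ is the mean square amplitude of a mode. This relation \cite{troy} was obtained to all orders of perturbation theory by Blum and Moore \cite{blum}.

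\medskip\noindent{\bf Theorem 4.} {\it In this model, at $\omega\to0$ and at all temperatures,
\[
1+\frac{gS}{8}-\frac{2}{bS}\;\le\;V\;\le\;1+\frac{gS}{2}.
\]
The width between the levels $S_1$ and $S_2$ thus increases with $H$ whenever $S_2-16/(gbS_2)>4S_1$.}

\medskip
Before the proofs we recall the meaning of $V$. Let $\eps_r(b)$ be the line on which $R=r$. Then $V=-d\eps_r/db$, which is the identity used in ref.\ \cite{aliev}. For two levels $r_1>r_2$ it gives
\begin{equation}\label{width}
\frac{d}{db}\big(\eps_{r_1}-\eps_{r_2}\big)=V(\eps_{r_2})-V(\eps_{r_1}).
\end{equation}
Broadening at all levels therefore means that $V$ increases on cooling.

The identity also converts a measured displacement into a broadening rate. Let a bar denote the uniform average over $r_2<r<r_1$. In this window the centroids of $\dRT$ and $\dRH$ are $\overline{\eps_r}$ and $\overline{\eps_rV}/\overline V$, and
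\[
\overline{\eps_r}-\frac{\overline{\eps_rV}}{\overline V}
=\frac{1}{2\overline V}\,\frac{d}{db}\Big(\overline{\eps_r^2}-\overline{\eps_r}^{\,2}\Big).
\]

\medskip\noindent{\bf Proof of Theorem 1.} At $p=0$ the kernels are $K_\perp=\cosh^{-2}(x/2)$ and $K_\parallel=x/\sinh x$. Put
\[
L=\coth x-\frac1x,\qquad j=K\sinh x,\qquad \tau=-\frac{K'}{K}.
\]
For $\theta=0$ we have $\tau=\tanh(x/2)$ and $j=2\tau$. For $\theta=90^\circ$ we have $\tau=L$ and $j=x$. In both cases $j$ and $\tau$ increase strictly. Also $\tau\ge L$, since $\tanh(x/2)-L=1/x-1/\sinh x$.

Introduce the positive functional
\[
M[F]=\int_0^\infty F(x)\,w(t)\,e^{-\te t}\frac{x}{\sinh x}\,dt .
\]
In the variables $(\te,b)$,
\[
\partial_{\te}N=-M[1],\quad \partial_bN=-M[L],\quad
\partial_{\te}S=-M[j]/b,\quad \partial_bS=-M[j\tau]/b .
\]
At $\omega\to0$, $R$ is a decreasing function of $S$, so the lines of constant $R$ are those of constant $S$. Along them $d\te/db=-\nu$, where $\nu=M[j\tau]/M[j]$. Equation (\ref{sc}) then gives
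\begin{equation}\label{V}
V=\nu+gG,\qquad G=\nu M[1]-M[L].
\end{equation}
Chebyshev's inequality for increasing functions yields $\nu\ge M[\tau]/M[1]$. Hence $G\ge0$ and $V>0$.

The operator ${\cal D}=-b^{-1}\partial_{\te}$ acts as ${\cal D}M[F]=M[xF]$. Define $x_*$ by $\tau(x_*)=\nu$. Since $M[j(\tau-\nu)]=0$,
\[
{\cal D}\nu=\frac{M[(x-x_*)\,j\,(\tau-\nu)]}{M[j]}>0 .
\]
This step is the familiar monotone-ratio argument \cite{karlin}. It does not apply to $G$, which is a difference of two increasing terms. For $G$, put $\bar j=M[j]/M[1]$ and $U(x)=(x/j)(j-\bar j)$. Then
\begin{align*}
{\cal D}G&=\nu M[x]+M[1]\,{\cal D}\nu-M[xL]\\
&=M[x(\tau-L)]+\frac{1}{\bar j}\,M\big[j\,(\tau-\nu)\,\big(U(x)-U(x_*)\big)\big].
\end{align*}
The first term is nonnegative. The second is nonnegative if $U(x)-U(x_*)$ has the sign of $x-x_*$.

For $\theta=90^\circ$ this is clear, because $U=x-\bar j$. For $\theta=0$ we have $j(x_*)=2\nu\ge\bar j$, so $U(x_*)\ge0$. Where $j<\bar j$, we have $x<x_*$ and $U<0$. Where $j\ge\bar j$, $U$ is a product of two nonnegative increasing functions. The required sign follows in both regions.

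Thus ${\cal D}V>0$, that is, $dV/d\eps<0$. The statement about widths follows from eq.\ (\ref{width}).

Finally, let $P=\partial R/\partial\eps>0$ have a peak at $\eps_1$. For $\eps>\eps_1$ the product $PV$ is smaller than at $\eps_1$. At $\eps_1$ its derivative is $PV'<0$. Every peak of $PV$ is therefore at $\eps<\eps_1$. \hfill Q.E.D.

\medskip
The proof used only the positivity of $w$ and the fact that $R$ decreases with $S$. It applies equally to the dc resistivity.

\medskip\noindent{\bf The conductivity at finite frequency.} Put
\[
m=\te+b,\quad k(x)=x(1+\coth x),\quad f(x)=\frac{x^2}{\sinh^2x},\quad E(z)=\int_0^1e^{-zu}du .
\]
Doing the integrals in eq.\ (\ref{K}) and separating a multiple of $N$ gives the exact decompositions
\begin{align}
S_\perp&=\frac{2(N+I_\perp)}{b+p},&
I_\perp&=\int_0^\infty w\,\big[1-e^{-mt}f(x)E(pt-x)\big]\frac{dt}{t},\label{Sp}\\
S_\parallel&=\frac{2(N+I_\parallel)}{p},&
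I_\parallel&=\int_0^\infty w\,\big[1-e^{-mt}k(x)E(pt)\big]\frac{dt}{t},\label{Sl}
\end{align}
where $N=(m-b-\eps)/g$ by eq.\ (\ref{sc}). We need three limits:
\begin{itemize}
\item[(i)] $\eps\to-\infty$ at fixed $b$;
\item[(ii)] $g\to0$ at fixed $\eps<-b$;
\item[(iii)] $b\to0$ at fixed $\eps<0$, in the 3D case.
\end{itemize}

In each of them $m$ and its derivatives $m_\eps$, $m_b$ tend to zero. To see this, let $W(m)=\int_0^\infty we^{-mt}dt$ and write $N=\int_0^\infty w(e^{-mt}k-1)\,dt/t$. The bounds $x\le k\le1+2x$ and $0<k'\le2$ give
\[
N\le2bW,\qquad -\partial_mN\ge b|W'|,\qquad 0<\partial_bN\le2W .
\]
Equation (\ref{sc}) and its derivatives then imply
\[
gW\ge\frac{|\eps|-b}{2b},\qquad
0<m_\eps\le m_b=\frac{1+g\,\partial_bN}{1-g\,\partial_mN}\le\frac{1+2gW}{gb|W'|}.
\]
In cases (i) and (ii), $W\to\infty$. Hence $m\to0$ and $W/|W'|\to0$, so $m_b\to0$. In case (iii), $W=(Jm)^{-1/2}$ and $W/|W'|=2m$. Hence $m=O(b^2)$ and $m_b=O(m/b)=O(b)$.

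Next, $|E|$ and $|E'|$ at the point $pt-x$ do not exceed $Ce^x/(1+\Omega t)$. The integrands of $\partial_mI_\perp$ and $\partial_bI_\perp$ are therefore bounded by $Cwe^{-x/2}/(1+\Omega t)$. This bound is integrable, uniformly in $b$ if $\Omega>0$. Likewise the integrand of $\partial_bI_\parallel$ is bounded by $Cw/(1+\Omega t)$. Also $|\partial_mI_\parallel|\le C(1+bW)$, and $(1+bW)m_b\to0$ in case (iii).

The dependence on $m$ thus drops out of the derivatives of eqs.\ (\ref{Sp}) and (\ref{Sl}). With $Z=\partial_bS/\partial_\eps S$ we obtain, asymptotically,
\begin{equation}\label{Z}
\partial_\eps S=-\frac{2}{g(b+p)},\qquad
Z_\perp=1+\frac{gS_\perp}{2}-g\,\partial_bI_\perp,\qquad
Z_\parallel=1-g\,\partial_bI_\parallel ,
\end{equation}
where $S_\parallel$ is needed only in case (iii).

Put $\varphi=\arg\sigma$, $a=-\arg(b+p)$ and $\Theta=3\varphi/2+\pi/4-a$. Equation (\ref{R}) now gives
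\begin{equation}\label{sig}
\frac{\partial R}{\partial\eps}=\frac{|\sigma|^{-3/2}\cos\Theta}{g\,|b+p|},\qquad
V={\rm Re}\,Z+{\rm Im}\,Z\,\tan\Theta .
\end{equation}
The positions of the peaks follow from an elementary comparison.

\medskip\noindent{\bf Lemma.} {\it Let $0<a\le\pi/2$ and $\varphi_*=(8a-3\pi)/10$. On an interval $0\le\varphi_c\le\varphi<a$ define
\[
D=\sin(a-\varphi)\cos\Theta,\qquad P=\sin^{3/2}(a-\varphi)\cos\Theta,\qquad
h=\frac{\sin\varphi\cos(a-\Theta)}{D}.
\]
Then $P$ is greatest at $\varphi=\max(\varphi_c,\varphi_*)$. Let $V=A_0+A_1\tan\Theta+A_2h$ with $A_1,A_2\ge0$ not both zero. If $\varphi_*>0$, every positive peak of $PV$ lies at $\varphi>\varphi_*$.}

\medskip\noindent{\bf Proof.} With $\varphi=\varphi_*+\delta$, the product formulas give
\begin{gather*}
2D=\sin\Big(\frac\pi4+\frac\varphi2\Big)+\cos\frac{5\delta}{2},\qquad
(\ln P)'=-\frac{3}{2D}\sin\frac{5\delta}{2},\\
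n\equiv-2Dh=\cos\frac{5\delta}{2}-\cos\Big(2\varphi_*-\frac\delta2\Big).
\end{gather*}
Since $D>0$ and $|5\delta/2|<\pi$, the first claim follows.

For $0<\delta\le\varphi_*$ we have $D(\delta)>D(-\delta)$, and integrating $(\ln P)'$ gives $P(\delta)>P(-\delta)$. Also $n(\delta)<n(-\delta)$ and
\[
n(-\delta)=2\sin(\varphi_*-\delta)\sin(\varphi_*+3\delta/2)\ge0 ,
\]
so $h(\delta)>h(-\delta)$. As $\tan\Theta$ increases, $V(\delta)>V(-\delta)$. Any positive value of $PV$ to the left of $\varphi_*$ is thus exceeded at its mirror point.

At $\delta=0$ we have $P'=0$, $n>0$, $n'<0$ and $D'>0$. Hence $h'>0$ and $(PV)'>0$, so $\varphi_*$ is not a peak either. \hfill Q.E.D.

\medskip\noindent{\bf Proof of Theorem 2.} Above $T_c$, $\te$ tends to a positive value as $b\to0$. There $N$ and $S$ are smooth even functions of $b$, so $\dRH\to0$.

Below $T_c$ we are in case (iii), with $a=\pi/2$. Use dominated convergence and the formula $\int_0^\infty we^{-ptu}dt=(Jpu)^{-1/2}$. This gives
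\begin{gather*}
I_\perp,\ I_\parallel\to p\int_0^1\frac{(1-u)\,du}{(Jpu)^{1/2}}=\frac{4p}{3(Jp)^{1/2}},\\
\partial_bI_\perp\to-\int_0^1\frac{u\,du}{(Jpu)^{1/2}}=-\frac{2}{3(Jp)^{1/2}},\qquad
\partial_bI_\parallel\to-\frac{2}{(Jp)^{1/2}} .
\end{gather*}
Since $(Jp)^{-1/2}=\frac38c(1+i)$, we find $\sigma=X(1+i\tan\varphi)$ and
\[
Z=\alpha Z_\perp+(1-\alpha)Z_\parallel=1+\tfrac34gc(1+i)+i\alpha|\eps|/\Omega .
\]
Equation (\ref{sig}) becomes eq.\ (\ref{low}).

The Lemma applies with $\varphi_*=\pi/10$ and $h=\tan\varphi\tan\Theta$. The peak of $PV$ is positive, because $V>0$ for $\varphi\ge\pi/6$. The $\dRT$ peak lies at $\max(\varphi_c,\pi/10)$ or above $T_c$. This proves a), except for its last alternative.

For b), differentiate:
\[
h'=\frac{\cos\varphi\,(1+\sin\varphi)(4\sin\varphi-1)}{2D^2}.
\]
Thus $V$ increases with $\varphi$ wherever $\sin\varphi\ge1/4$. The condition $\sin\varphi_c\ge1/4$ is the same as $S_n\le(\sqrt{15}-1)c$. If instead $S_n/c\to\infty$, then $\varphi_c\to0$ and $h'(\varphi_c)\to-1$. The term $\alpha gXh/2$ then dominates $V'$ and makes it negative, which means narrowing by eq.\ (\ref{width}).

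For c), put $\beta=3gc/4$, $\tan\chi=\beta/(1+\beta)$ and $A=(1+\beta)/\cos\chi$. Then
\[
PV=A\cos^{3/2}\!\varphi\,\cos(\Theta-\chi)
+\frac{\alpha gX}{2}(\tan\varphi-\tan\varphi_c)\cos^{3/2}\!\varphi\,\sin\Theta .
\]
The first term has a single maximum, at $\varphi_0=\pi/10+2\chi/5$. For $gc\ge2$ we have $\pi/6<\varphi_0<\pi/5$. The second term is nonpositive for $\varphi\le\pi/6$. It is nonnegative and nondecreasing from $\max(\varphi_c,\pi/6)$ up to $3\pi/10$.

Let $\varphi_1=\max(\varphi_c,\varphi_0)$, which is the position of the peak at $\alpha=0$. For every $\alpha$ the peak therefore lies at $\varphi\ge\varphi_1$ and is at least as high as at $\alpha=0$. This proves the last alternative in a). It also proves c), because $\dRH$ carries the additional factor $\gamma$, which falls from 1 to $1/\Gamma$. \hfill Q.E.D.

\medskip\noindent{\bf Proof of Theorem 3.} In case (i), $\sigma\sim2|\eps|/g(b+p)$ and $Z_\perp\sim|\eps|/(b+p)$. Hence $\Theta\to\pi/4+a/2$, and eq.\ (\ref{sig}) gives
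\[
V\sim\frac{|\eps|}{|b+p|}\,\frac{\cos(\pi/4-a/2)}{\cos(\pi/4+a/2)}=\frac{(1+\sin a)|\eps|}{b},
\qquad \frac{\partial R}{\partial\eps}\propto|\eps|^{-3/2}.
\]

For weak fluctuations, $\sigma/S_n\to1$ when $\eps>-b$, and both signals vanish there. For $\eps<-b$, case (ii) gives the usual flux-flow form $gS=2(|\eps|-b)/(b+p)$, with $Z_\perp=1+gS/2$. Consequently
\[
\frac{|\sigma|}{S_n}=\frac{\sin a}{\sin(a-\varphi)},\qquad
\frac{|S|}{S_n}=\frac{\sin\varphi}{\sin(a-\varphi)},\qquad
V=1+\frac{gS_n}{2}\,h .
\]
The Lemma with $\varphi_c=0$ gives the order of the peaks. The order is strict when $\varphi_*>0$, that is, when $a>3\pi/8$.

Now write
\[
h=\frac{\sin\varphi}{\sin(a-\varphi)}\,(\cos a+\sin a\tan\Theta).
\]
Both factors increase with $\varphi$, and the first starts from zero. At $\varphi=0$ the second has the sign of $\cos(2a-\pi/4)$. So $h$ increases throughout if $a\le3\pi/8$, and initially decreases otherwise. Finally, $\tan(3\pi/8)=1+\sqrt2$. \hfill Q.E.D.

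\medskip\noindent{\bf Proof of Theorem 4.} Take $d$ states $\psi_l$ on a sphere, where $\sum_l|\psi_l({\bf r})|^2$ is constant, and write $\psi=\sum_lc_l\psi_l$. The bounds will not depend on $d$. The statistical weight is $e^{-F}$ with
\[
F=m_0{\cal N}+\frac{gb}{2}Q,\qquad m_0=\eps+b,\qquad {\cal N}=\sum_l|c_l|^2 .
\]
Here $Q$ is $\int|\psi|^4$ multiplied by the area per state. It is independent of $b$ and satisfies $Q\ge{\cal N}^2/d$. Put $y=\langle{\cal N}\rangle/d$ and $\bar Q=\langle Q\rangle/d$, so that $\bar Q\ge y^2$.

Let $Y=\sum_l\bar c_l\,\partial F/\partial\bar c_l=m_0{\cal N}+gbQ$. Integration by parts gives
\[
\langle Y\rangle=d,\qquad {\rm Cov}({\cal N},Y)=\langle{\cal N}\rangle,\qquad
{\rm Var}\,Y=d\,(1+gb\bar Q).
\]
The first identity reads $m_0y+gb\bar Q=1$. The second gives
\[
V=\frac{\partial_by}{\partial_\eps y}
=1+\frac g2\,\frac{{\rm Cov}({\cal N},Q)}{{\rm Var}\,{\cal N}}
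=1+\frac1{2b}\Big(\frac{\langle{\cal N}\rangle}{{\rm Var}\,{\cal N}}-m_0\Big).
\]
By the Cauchy--Schwarz inequality, $0<\langle{\cal N}\rangle/{\rm Var}\,{\cal N}\le(1+gb\bar Q)/y$. Therefore
\[
\frac{g\bar Q}{2y}-\frac1{2by}\le V-1\le\frac{g\bar Q}{y}.
\]

One more integration by parts gives
\[
\Big\langle\sum_l|\partial F/\partial\bar c_l|^2\Big\rangle
=\Big\langle\sum_l\partial^2F/\partial c_l\partial\bar c_l\Big\rangle=d\,(m_0+2gby).
\]
Applying the Cauchy--Schwarz inequality to $\langle Y\rangle=d$ now yields $y(m_0+2gby)\ge1$, that is, $\bar Q\le2y^2$. Substituting $y^2\le\bar Q\le2y^2$ and $y=S/4$ proves the bounds. The statement about widths follows from eq.\ (\ref{width}). \hfill Q.E.D.

\medskip
We close with the relation to the measurements \cite{aliev}. For an order-of-magnitude estimate we take the Y-Ba-Cu-O parameters used in ref.\ \cite{tinh}: $\xi_{ab}=1.36$ nm, $\lambda_{ab}/\xi_{ab}\approx50$, $\Gamma=10$, $s=1.17$ nm and a normal conductivity of $3.3\cdot10^6$ S/m. With the above $\tau_0$, at 9.5 GHz,
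\[
\Omega\approx10^{-3},\qquad c\approx260,\qquad S_n\approx250,\qquad g\approx0.02,
\]
and $b=\Omega$ near 2 kOe.

The data at 9 kOe thus approach the regime of Theorem 1, and those at 20 Oe belong to Theorem 2. The estimates give $\varphi_c\approx0.47<\pi/6$ and $gc\approx5$. They meet the conditions for a strict displacement, for broadening everywhere below $T_c$, and for part c). The model then accounts for the displacement of the peaks, the tail of $\dRH$ and its finite height as $H\to0$. It also agrees with the roughly tenfold drop and the upward shift of this peak when a weak field is rotated, while $\dRT$ stays unchanged.

The results have definite limits. Theorems 1--3 are exact statements about the self-consistent model, which is itself an approximation. Theorem 4 shows in one case that the broadening is not an artefact of that approximation. For $b\sim\Omega$ and strong fluctuations we have obtained only the tail, and the order of the peaks there remains unproved. We have not derived the observed field dependence of the peak heights or their angular dependence at 9 kOe. Nor does the model, which has no pinning, reproduce the more symmetric shape of $\dRH$ seen at the lowest fields.

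The narrowing found in Theorems 2 and 3 can be tested with the two modulation techniques. In a weakly fluctuating crystal with little pinning, the ratio of $\dRH$ to $\dRT$ should first fall on cooling once $\omega\tau_0$ exceeds $2(1+\sqrt2)H/H_{c2}(0)$.

\end{document}
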